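\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,bm}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\C}{\mathcal C}
\newcommand{\X}{\mathcal X}
\newcommand{\Rg}{\mathcal R}
\newcommand{\intC}{\operatorname{int}\mathcal C}
\newcommand{\see}[1]{\noindent\textit{Proof:} Given in Appendix~\ref{#1}.\medskip}

\begin{document}
\title{On the Attainability of Information Consistency\\ in Exponential Families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Bayes factor $B_{10}$ is information consistent if, at a fixed sample size $n$, it diverges whenever the likelihood ratio $\Lambda_{10}$ does. The property is well understood in the normal linear model, but elsewhere it has been checked one example at a time. This paper develops a theory for regular exponential families of any dimension $d$. It rests on an inequality that needs no further assumptions: for all data, boundary cases included, the region where the log likelihood is within $\varepsilon$ of its supremum has Jeffreys volume at least a constant, depending only on $d$, times $\varepsilon^{d/2}$. We obtain explicit priors with $B_{10}\ge c\,\Lambda_{10}^{1-k/n}$ for every null hypothesis and every null prior, with extensions to one-sided and multiple tests. These priors can be normalized uniformly if and only if small Hellinger balls have bounded volume, and the same condition makes intrinsic priors information consistent. The theory covers unknown covariance matrices, Gaussian graphical models and generalized linear models with canonical link. In some families, by contrast, every proper prior fails. The inequality also shows that Rissanen's formula for the minimax regret holds in every regular exponential family without a compactness assumption.
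\end{abstract}

\section{Introduction}
Let $B_{10}$ be the Bayes factor of an alternative $H_1$ against a null hypothesis $H_0$, and let $\Lambda_{10}$ be the ratio of the maximized likelihoods. If the sample size is held fixed and $\Lambda_{10}$ grows, the data become as decisive as one likes. The Bayes factor is called {\em information consistent} if it then grows too. The requirement goes back to \citet{Jeffreys}. \citet{BBFG} list it, for arbitrary parametric models, among the criteria that an objective prior for model choice should meet.

\begin{example}\label{ex1}
Let $y_1,\dots,y_n$ be exponential with rate $\lambda$ and sum $S$. Test $H_0:\lambda=1$, with a conjugate $\mathrm{Gamma}(2,1)$ prior under $H_1$. Then $B_{10}=(n+1)!\,e^S/(1+S)^{n+2}$ and $\Lambda_{10}=(n/S)^ne^{S-n}$. As $S\to0$ the likelihood ratio diverges, but the Bayes factor tends to $(n+1)!$. \citet{BG} identify the priors that avoid this.
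\end{example}

Nearly everything known about the criterion concerns the normal linear model. \citet{Liang} gave conditions for mixtures of $g$-priors. \citet{MBPB} showed that conjugate priors usually fail in precise, one-sided and multiple tests when the error covariance is known up to scale, and that scale mixtures and adaptive priors repair them. \citet{Som} and \citet{Porwal} studied comparisons between two non-null regressions. Outside this model, \citet{BG} verified the property in individual examples, and \citet{LiClyde} carried mixtures of $g$-priors over to generalized linear models by Laplace approximation. We know of no result showing that the criterion can be met in a general class of models, or that a general recipe such as the intrinsic prior meets it.

There are two obstacles. Decisive data push the maximum likelihood estimate to the edge of the parameter space, where Laplace approximations are not available. Nuisance parameters then demand bounds that are uniform over the whole null hypothesis. We overcome both by showing that the lower half of the Laplace approximation holds, up to a constant depending only on the dimension, in {\em every} regular exponential family and for {\em all} data (Theorem~\ref{thmVol}). This gives closed-form priors whose Bayes factor dominates a power of $\Lambda_{10}$ (Theorem~\ref{thmBF}), and an exact condition for these priors to be uniformly proper (Theorem~\ref{thmProper}). It also answers, for regular families, a question of \citet{Grunwald} about the minimax regret (Theorem~\ref{thmRegret}).

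Section~\ref{secModel} sets up the model and states the volume inequality. Precise hypotheses are treated in Section~\ref{secPrecise}, one-sided hypotheses in Section~\ref{secOne}, and multiple hypotheses in Section~\ref{secMult}. Section~\ref{secConcl} concludes, and the proofs are in the appendices.

\section{The Exponential Family Model}\label{secModel}
The observations $y_1,\dots,y_n$ are independent with density
\[
f(y\mid\theta)=\exp\{\theta'T(y)-\psi(\theta)\},\qquad \theta\in\Theta=\{\theta\in\mathbb R^d:\psi(\theta)<\infty\},
\]
with respect to a $\sigma$-finite measure. The family is always {\em regular}: $\Theta$ is open and nonempty, and $T$ is not concentrated on a hyperplane. A regression with a fixed design is included by treating the whole response as one observation, so that $n=1$. The Fisher information is $I(\theta)=\nabla^2\psi(\theta)$. We write $\C$ for the closed convex support of $T$, and take $T(y)\in\C$ for all $y$.

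With $t=n^{-1}\sum_iT(y_i)$, put
\[
\ell_t(\theta)=\theta't-\psi(\theta),\qquad \psi^*(t)=\sup_{\theta}\ell_t(\theta),\qquad D(t,\theta)=\psi^*(t)-\ell_t(\theta).
\]
The likelihood is $L(\theta)=e^{n\ell_t(\theta)}$ and its supremum is $\hat L=e^{n\psi^*(t)}$. We use the following standard facts \citep[Chapter 9]{BN}. The map $\nabla\psi$ is a diffeomorphism from $\Theta$ onto $\intC$. For $t\in\intC$, the function $\ell_t$ has a unique maximizer $\hat\theta$, and its upper level sets are compact subsets of $\Theta$. On the boundary of $\C$ there is no maximizer, and $\psi^*(t)$ may be finite or infinite.

Volume on $\Theta$ will be measured in two ways. Let $s_1,\dots,s_d$ be independent copies of the score $T-\nabla\psi(\theta)$, and define
\[
J_q(d\theta)=j_q(\theta)\,d\theta,\qquad j_q(\theta)=\bigl\{E_\theta|\det(s_1,\dots,s_d)|^q\bigr\}^{1/q},\qquad q=1,2.
\]
Since $j_2=(d!\,|I(\theta)|)^{1/2}$, the measure $J_2$ is the Jeffreys prior. The measure $J_1\le J_2$ is a variant that is less sensitive to rare large scores. Both are invariant under reparametrization. All results hold for either value of $q$ unless one is specified. Let $h_d=1+\frac12+\dots+\frac1d$ and $c_q=\frac12(4h_d)^{-d/q}$.

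\begin{theorem}\label{thmVol}
Consider any regular exponential family, any $t\in\C$ and any $0<\varepsilon\le2h_d$. If $\psi^*(t)<\infty$, then
\[
J_q\{\theta: D(t,\theta)\le\varepsilon\}\ \ge\ c_q\,\varepsilon^{d/q}.
\]
If $\psi^*(t)=\infty$, the same lower bound holds for $J_q\{\theta:\ell_t(\theta)\ge x\}$ for every real $x$. In particular, for all $n$ and all data,
\begin{equation}\label{bic}
\int L\,dJ_q\ \ge\ e^{-1}c_q\,n^{-d/q}\,\hat L .
\end{equation}
\end{theorem}
\see{appVol}

\begin{remark}
For a normal mean with known covariance, the $J_2$ volume of the region exceeds the bound by a factor of at most $2(16\pi h_d)^{d/2}$. So the power $\varepsilon^{d/2}$ is exact, and the implied radius is correct to within a factor of order $\sqrt{h_d}$.
\end{remark}

\begin{remark}
The proof makes no Taylor expansion. It lifts the support points of $T$ to random Gumbel heights, and reads a parameter value off the face of their upper convex hull that lies above $t$. This value has density at most $j_1$, and its expected value of $D$ is at most $h_d$. Representing $\psi$ by a Gumbel-perturbed maximum is a familiar device \citep[e.g.,][]{PY}, and the calculation of the law of the face is of the kind used for Poisson--Delaunay cells \citep[e.g.,][]{GKT}.
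\end{remark}

\section{Testing a Precise Hypothesis}\label{secPrecise}
We test $H_0:\theta\in\Theta_0$ against $H_1:\theta\in\Theta$. The set $\Theta_0$ is any nonempty measurable set, typically of lower dimension. Priors $\pi_i$ give marginal likelihoods $m_i=\int L\,d\pi_i$, and
\[
B_{10}=m_1/m_0,\qquad \Lambda_{10}=\hat L/\sup\nolimits_{\Theta_0}L .
\]
We consider all data for which the two denominators are finite. The numerators may be infinite. The following is Criterion~3 of \citet{BBFG}.

\begin{definition}
The Bayes factor is information consistent at sample size $n$ if $B_{10}\to\infty$ along every sequence of samples of size $n$ for which $\Lambda_{10}\to\infty$.
\end{definition}

\subsection{Conjugate priors}
The conjugate priors of \citet{DY} have density proportional to $\exp\{n_0\ell_{t_0}(\theta)\}$, with $n_0>0$ and $t_0\in\intC$.

\begin{lemma}\label{lemConj}
Let $\pi_1$ be conjugate and $\pi_0$ arbitrary. If $\Lambda_{10}$ is unbounded on a set of samples on which $t$ is bounded, then $B_{10}$ is information inconsistent. If $H_0$ is simple, the converse also holds.
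\end{lemma}
\see{appConj}

This explains Example~\ref{ex1}. It applies equally to a normal regression whose residual sum of squares tends to zero while the tested coefficient estimates stay fixed and nonzero, and to a sample covariance matrix that becomes singular while the likelihood under $H_0$ stays bounded.

\subsection{Affinity priors}
The Hellinger affinity of two members of the family is
\[
\rho(\theta,\theta_0)=\int\sqrt{f(y\mid\theta)f(y\mid\theta_0)}=\exp\bigl\{\psi(\bar\theta)-\tfrac12\psi(\theta)-\tfrac12\psi(\theta_0)\bigr\},\qquad \bar\theta=\frac{\theta+\theta_0}2 .
\]
For real $k>0$, define the {\em affinity prior} centered at $\theta_0$ by
\begin{equation}\label{prior}
\pi(d\theta\mid\theta_0)=\frac{\rho(\theta,\theta_0)^{2k}J_q(d\theta)}{Z_k(\theta_0)},\qquad Z_k(\theta_0)=\int\rho(\theta,\theta_0)^{2k}J_q(d\theta).
\end{equation}
Given any $\sigma$-finite prior $\pi_0$ on $\Theta_0$, let
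\begin{equation}\label{mix}
\pi_1=\int\pi(\cdot\mid\theta_0)\,\pi_0(d\theta_0).
\end{equation}
This prior does not depend on $n$, and it is proper if $\pi_0$ is. If $\pi_0$ is improper, its arbitrary constant cancels from $B_{10}$. Weighting an estimation prior by a function of a divergence is the idea of \citet{Jeffreys} and \citet{BG}, who use Kullback--Leibler divergences. The mixing in \eqref{mix} is the one used for intrinsic priors. In Example~\ref{ex1}, the prior \eqref{prior} is proportional to $\lambda^{k-1}(1+\lambda)^{-2k}$.

\begin{theorem}\label{thmBF}
Suppose that $0<k<n$ and $Z=\sup_{\theta_0\in\Theta_0}Z_k(\theta_0)<\infty$. Then for every $\pi_0$ and all data, the prior \eqref{mix} gives
\begin{equation}\label{main}
B_{10}\ \ge\ \frac{c_q}{e^2Z}\;n^{-d/q}\;\Lambda_{10}^{\,1-k/n}.
\end{equation}
In particular, $B_{10}$ is information consistent.
\end{theorem}
\see{appBF}

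It remains to decide when $Z$ is finite. Although $Z_k$ is a global integral, the answer is local. Let $\Delta=(2-2\rho)^{1/2}$ be the Hellinger distance.

\begin{theorem}\label{thmProper}
For a regular exponential family, the following are equivalent.
\begin{enumerate}
\item[(a)] For some $r>0$, $\ \sup_{\theta_0\in\Theta}J_q\{\theta:\Delta(\theta,\theta_0)\le r\}<\infty$.
\item[(b)] For some $k>0$, $\ \sup_{\theta_0\in\Theta}Z_k(\theta_0)<\infty$.
\item[(c)] For some $k>0$, the integral $\int e^{-kD(t,\theta)}J_q(d\theta)$ is bounded over all $t$ with $\psi^*(t)<\infty$.
\end{enumerate}
\end{theorem}
\see{appProper}

We say that such a family has {\em bounded local volume}. Condition (c) asks that, at some sample size, the marginal likelihood under $J_q$ be at most a constant times the maximized likelihood. By Theorems~\ref{thmBF} and~\ref{thmProper}, a family with bounded local volume admits information consistent Bayes factors for all null hypotheses and all null priors, as soon as $n$ exceeds a threshold that depends only on the family.

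\begin{lemma}\label{lemEx}
The following families have bounded local volume.
\begin{enumerate}
\item[(i)] With $q=2$: every family in which the skewness of $u'T$ under $\theta$ is bounded over $u\ne0$ and $\theta\in\Theta$. This includes the multivariate normal family with unknown mean and covariance, and families in which $T$ has a log-concave density. It also includes their affine subfamilies, such as all Gaussian graphical models.
\item[(ii)] With $q=1$: every regular one-parameter family, and every generalized linear model with canonical link, regular one-parameter responses, a full-rank design and arbitrary offsets. Here $Z_k$ is bounded for every $k>0$.
\item[(iii)] With $q=1$, but not with $q=2$: the gamma family with unknown shape and rate. Here $Z_k$ is bounded for every $k>1$.
\end{enumerate}
\end{lemma}
\see{appEx}

Thus in (ii) no condition on the sample size is needed, and in (iii) two observations suffice. Some assumption on the family is unavoidable, as the next example shows.

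\begin{example}\label{exHurdle}
Let $y=0$ with probability $1-w$, and let $y\sim N(\mu,\sigma^2)$ otherwise. This hurdle model is a regular family with $T=(1_{\{y\ne0\}},y,y^2)$. Under a simple null hypothesis there is, for every $n$, positive probability that exactly one observation is nonzero, and then $\Lambda_{10}=\infty$. But every proper $\pi_1$ gives $E(B_{10}\mid H_0)=1$, so $B_{10}$ is finite almost surely. No proper prior is information consistent at any sample size.
\end{example}

\subsubsection{Practical implications for regression with unknown covariance}
Let $\mathbf Y=\mathbf X\bm\beta+\mathbf E$, where $\mathbf Y$ is $N\times p$, $\mathbf X$ is $N\times r$ of rank $r$, and the rows of $\mathbf E$ are independent $N(\mathbf 0,\bm\Sigma)$ with $\bm\Sigma$ unknown. A known correlation between the rows can be removed by a linear transformation, so $p=1$ is the model of \citet{MBPB}. Treat $\mathbf Y$ as one observation, and take $q=2$ and $k=\nu/N$. The Jeffreys density is proportional to $|\bm\Sigma|^{-(r+p+1)/2}$, and
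\[
\rho^{2k}=\left(\frac{2^p|\bm\Sigma|^{1/2}|\bm\Sigma_0|^{1/2}}{|\bm\Sigma+\bm\Sigma_0|}\right)^{\!\nu}
\exp\Bigl\{-\frac{\nu}{2N}\operatorname{tr}\bigl[(\bm\Sigma+\bm\Sigma_0)^{-1}(\bm\beta-\bm\beta_0)'\mathbf X'\mathbf X(\bm\beta-\bm\beta_0)\bigr]\Bigr\}.
\]
Under \eqref{prior}, therefore, $\bm\beta$ given $\bm\Sigma$ is matrix normal with mean $\bm\beta_0$, row covariance $(N/\nu)(\mathbf X'\mathbf X)^{-1}$ and column covariance $\bm\Sigma+\bm\Sigma_0$. The density of $\bm\Sigma$ is proportional to
\[
|\bm\Sigma|^{(\nu-r-p-1)/2}\,|\bm\Sigma+\bm\Sigma_0|^{-\nu+r/2}.
\]
This is a matrix-$F$ prior \citep[cf.][]{MP}, and it is proper exactly when $\nu>r+p-1$. The constant $Z_k$ does not depend on $(\bm\beta_0,\bm\Sigma_0)$, because the maps $\mathbf Y\mapsto\mathbf Y\mathbf A+\mathbf X\mathbf b$ act transitively on the parameters and preserve $\rho$ and $J_2$. Hence, for any null hypothesis on $\bm\beta$, on $\bm\Sigma$ or on both, there is a $c>0$ with
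\begin{equation}\label{reg}
B_{10}\ge c\,\Lambda_{10}^{\,1-\nu/N},\qquad r+p-1<\nu<N .
\end{equation}

Neither the sample size nor the exponent can be improved. Such a $\nu$ exists when $N\ge r+p$, and for smaller $N$ the likelihood is unbounded for all data. For the exponent, consider $H_0:\mathbf R\bm\beta=\mathbf 0$ with $r_1\ge1$ restrictions. Under $H_0$, $\Lambda_{10}^{-2/N}$ is distributed as a product of independent $\mathrm{Beta}((N-r-j+1)/2,\,r_1/2)$ variables, $j=1,\dots,p$ \citep[Section 8.4]{Anderson}. So $\Lambda_{10}^{1-\nu/N}$ has infinite null expectation when $\nu\le r+p-1$. Since $\int B_{10}m_0=1$ for proper priors, no pair of proper priors satisfies the inequality in \eqref{reg} for such $\nu$.

\subsection{Intrinsic priors}
The best known general recipe for testing priors is the intrinsic prior \citep{BP,MBR,PB}. Let $y^*$ be an imaginary sample of integer size $k$ from $f(\cdot\mid\theta_0)$, and let $\pi^J(\theta\mid y^*)$ be the posterior density under $J_q$. The conditional intrinsic prior is $\pi^I(\theta\mid\theta_0)=E_{\theta_0}\pi^J(\theta\mid y^*)$. The usual choice is $q=2$.

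\begin{theorem}\label{thmIntr}
Suppose that the family has bounded local volume, and let $k$ be an integer larger than an exponent for which Theorem~\ref{thmProper}(b) holds. Then $\pi^I$ is well defined, and there is a $Z<\infty$ such that
\[
\pi^I(\theta\mid\theta_0)\ge Z^{-1}\rho(\theta,\theta_0)^{2k}j_q(\theta)\qquad\text{for all }\theta,\theta_0 .
\]
Consequently, if $\pi^I$ is used in \eqref{mix}, then \eqref{main} holds for every $n>k$, every null hypothesis and every $\pi_0$.
\end{theorem}
\see{appIntr}

\subsection{Adaptive priors}
For a simple null hypothesis, maximizing $B_{10}$ over all priors gives $\Lambda_{10}$ itself. This is trivially information consistent, but it is no longer calibrated. Its null expectation is not one but $S_n=\int\hat L$, where the integral is over all samples of size $n$. Theorem~\ref{thmVol} determines the size of this inflation.

\begin{theorem}\label{thmRegret}
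In every regular exponential family,
\[
\lim_{n\to\infty}\Bigl(\frac{2\pi}{n}\Bigr)^{d/2}S_n=\int_\Theta|I(\theta)|^{1/2}d\theta\ \in(0,\infty],
\]
and $S_n\le e\,c_2^{-1}n^{d/2}J_2(\Theta)$ for every $n$.
\end{theorem}
\see{appRegret}

The quantity $\log S_n$ is the minimax regret of the family under logarithmic loss \citep{Shtarkov}. The limit is the formula of \citet{Rissanen}, which is classical for compact subsets of $\Theta$. Whether it survives without compactness is posed as an open problem by \citet[Section 11.1]{Grunwald}; see also \citet{GH}. It was known for the multinomial model \citep{XB}, and \citet{TB} give the lower bound in general and treat the whole parameter space in dimension one. Theorem~\ref{thmRegret} covers regular families of every dimension. In particular, a finite Jeffreys integral always implies finite regret.

\section{One-Sided Hypothesis Testing}\label{secOne}
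Now let $\Theta_0$ and $\Theta_1$ be any partition of $\Theta$ into two sets of positive Lebesgue measure, such as $\mathbf R\theta\le\mathbf 0$ and $\mathbf R\theta\not\le\mathbf 0$. Put $\Lambda_{10}=\sup_{\Theta_1}L/\sup_{\Theta_0}L=1/\Lambda_{01}$.

\begin{definition}
The Bayes factor is information consistent if $B_{10}\to\infty$ whenever $\Lambda_{10}\to\infty$, and $B_{01}\to\infty$ whenever $\Lambda_{01}\to\infty$.
\end{definition}

Let $Q_j(\cdot\mid\theta_0)$ be the prior \eqref{prior} truncated to $\Theta_j$ and renormalized. For a measure $\lambda$, write $\lambda Q_j=\int Q_j(\cdot\mid\theta_0)\lambda(d\theta_0)$.

\begin{lemma}\label{lemOne}
Suppose that $0<k<n$ and $Z=\sup_\Theta Z_k<\infty$. For any $\pi_0$ on $\Theta_0$, the prior $\pi_1=\pi_0Q_1$ satisfies \eqref{main} whenever $\Lambda_{10}>e$. If moreover
\[
\pi_0=\sum_{m\ge0}2^{-m-1}\lambda(Q_1Q_0)^m
\]
for some probability measure $\lambda$ on $\Theta_0$, then \eqref{main} also holds with the hypotheses interchanged and the constant halved, whenever $\Lambda_{01}>e$. This pair of proper priors is information consistent.
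\end{lemma}
\see{appMult}

Passing back and forth between the hypotheses in this way follows the integral priors of \citet{CSR}. Stopping at a geometric time removes the need for a stationary distribution.

\section{Multiple hypothesis testing}\label{secMult}
Consider hypotheses $H_j:\theta\in\Theta_j$, $j=1,\dots,M$. Suppose that $\Theta_j$ is a subset of positive relative Lebesgue measure in $A_j$, the intersection of $\Theta$ with an affine subspace. Each $A_j$ is either a single point or a regular exponential family in its own right, with its own dimension, volume and affinity priors. Write $B_{ji}$ and $\Lambda_{ji}$ for the Bayes factor and likelihood ratio of $H_j$ against $H_i$.

\begin{theorem}\label{thmMult}
Suppose that, for some $k<n$, $Z_k$ is bounded in each family $A_j$ that is not a point. Then there are proper priors $\pi_1,\dots,\pi_M$ and a constant $c>0$ such that
\[
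B_{ji}\ \ge\ c\,\Lambda_{ji}^{\,1-k/n}
\]
for every pair with $\Theta_i\subset A_j$, and all data with $\sup_{A_j\setminus\Theta_j}L<e^{-1}\sup_{A_j}L$. The last condition is void when $\Theta_j=A_j$.
\end{theorem}
\see{appMult}

One prior per hypothesis thus serves all these comparisons at once. In variable selection for the models of Lemma~\ref{lemEx}(ii), or in the selection of a Gaussian graphical model, every nested pair is information consistent. Since $\Lambda_{ji}\ge1$ for nested pairs, the Bayes factor of the larger model is also bounded away from zero, which rules out the conditional Lindley paradox of \citet{Som}.

The theorem also covers the test of $H_0:\mathbf R\theta=\mathbf 0$, $H_1:\mathbf R\theta\le\mathbf 0$ with $\mathbf R\theta\neq\mathbf 0$, and $H_2:\mathbf R\theta\not\le\mathbf 0$, where $\mathbf R$ has full row rank. Here $A_1=A_2=\Theta$, and $\Theta_0$ lies in the closure of both other hypotheses. Hence $\Lambda_{21}\to\infty$ implies $B_{20},B_{21}\to\infty$, and $\Lambda_{12}\to\infty$ implies $B_{10},B_{12}\to\infty$.

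\section{Conclusions}\label{secConcl}
The contrast that \citet{MBPB} found in the normal linear model is a general feature of exponential families. Conjugate priors fail whenever the likelihood ratio is unbounded at bounded values of the sufficient statistic. A single construction, the Jeffreys prior or its variant $J_1$ weighted by a power of the Hellinger affinity, succeeds for precise, one-sided and multiple hypotheses under one local condition on the family. Intrinsic priors with a large enough training sample inherit the bound for precise hypotheses. For regression with an unknown covariance matrix, the construction attains the smallest possible sample size and the best possible range of exponents.

Three limits should be kept in mind. First, bounded local volume is necessary and sufficient for the affinity priors to be uniformly proper, and Example~\ref{exHurdle} shows that some condition is needed, but we have not shown that it is necessary for the existence of other consistent priors. Second, the threshold $k$ supplied by the proof of Theorem~\ref{thmProper} is crude, so $Z_k$ should be evaluated directly when possible. Third, the alternative must have positive measure in an affine subfamily, which leaves curved alternatives open.

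\appendix

\section{Proof of Theorem \ref{thmVol}}\label{appVol}

\noindent\underline{Step 1: finite support.} Suppose that $T$ takes values in a finite set $\X$. Write $\psi(\theta)=\log\sum_xp_xe^{\theta'x}$ with all $p_x>0$, and $p_\theta(x)=p_xe^{\theta'x-\psi(\theta)}$. Let $t\in\intC$ lie on no hyperplane spanned by points of $\X$.

Give each $x\in\X$ an independent random height $z_x$ with $P(z_x\le z)=\exp(-p_xe^{-z})$. Almost surely no $d+2$ of the points $(x,z_x)$ lie on the graph of an affine function. The upper faces of their convex hull therefore project to a triangulation of $\C$, and $t$ is interior to exactly one of its simplices. Let $\mathcal S$ be the collection of affinely independent $(d+1)$-subsets of $\X$ whose convex hull contains $t$. We have shown that there is almost surely a unique $S^*\in\mathcal S$ and a unique pair $(\theta^*,a^*)$ with
\[
z_x+\theta^{*\prime}x=a^*\quad(x\in S^*),\qquad z_x+\theta^{*\prime}x<a^*\quad(x\notin S^*).
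\]

Fix $S\in\mathcal S$. The linear map $(\theta,a)\mapsto(a-\theta'x)_{x\in S}$ has Jacobian $v_S=|\det[(1,x')]_{x\in S}|$. With $u=e^{\psi(\theta)-a}$, it follows that
\begin{align*}
P(S^*=S,\ \theta^*\in d\theta,\ a^*\in da)
&=v_S\prod_{x\in S}p_xe^{\theta'x-a}\prod_{x\in\X}\exp(-p_xe^{\theta'x-a})\,d\theta\,da\\
&=v_S\prod_{x\in S}p_\theta(x)\;u^{d}e^{-u}\,d\theta\,du .
\end{align*}
Hence $U=e^{\psi(\theta^*)-a^*}$ has the $\mathrm{Gamma}(d+1,1)$ distribution, and $\theta^*$ has density
\[
\varphi(\theta)=d!\sum_{S\in\mathcal S}v_S\prod_{x\in S}p_\theta(x)\ \le\ \frac1{d+1}\,E_\theta\bigl|\det[(1,T_i')]_{i=0}^d\bigr|\ \le\ j_1(\theta),
\]
where $T_0,\dots,T_d$ are independent copies of $T$. For the last inequality, replace each $T_i$ by $T_i-\nabla\psi(\theta)$, which does not change the determinant, and expand along the column of ones.

Next write $t=\sum_{x\in S^*}w_xx$ with convex weights $w_x$. Then $a^*-\theta^{*\prime}t=\sum w_xz_x$, and so
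\[
D(t,\theta^*)=\log U+\sum_{x\in S^*}w_x(z_x+\hat\theta'x)-\psi(\hat\theta)\ \le\ \log U+G,
\]
where $G=\max_{x\in\X}(z_x+\hat\theta'x)-\psi(\hat\theta)$. We have $P(G\le g)=\exp(-e^{-g})$, so $EG$ is Euler's constant $\gamma$. Also $E\log U=h_d-\gamma$. Therefore $ED(t,\theta^*)\le h_d$. By Markov's inequality and $\varphi\le j_1\le j_2$,
\[
J_q\{\theta:D(t,\theta)\le2h_d\}\ge\tfrac12 .
\]

\noindent\underline{Step 2: smaller regions.} Apply Step 1 to the sum of $m$ independent copies of $T$, at the point $mt$. This replaces $D$ by $mD$ and multiplies $j_2$ by $m^{d/2}$. By multilinearity of the determinant, it multiplies $j_1$ by at most $m^d$. So for all $m$, and all $t\in\intC$ outside a Lebesgue null set,
\[
J_q\{\theta:D(t,\theta)\le2h_d/m\}\ge\tfrac12m^{-d/q}.
\]
Taking $m=\lceil2h_d/\varepsilon\rceil\le4h_d/\varepsilon$ proves the bound for finite support and such $t$.

\medskip
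\noindent\underline{Step 3: any regular family, $t\in\intC$.} After translating $\theta$, we may assume that $0\in\Theta$ and that the base measure is the distribution for $\theta=0$. Let $T^{(i)}$ be $T$ rounded to the grid $i^{-1}\mathbb Z^d$ if $|T|\le i$, and zero otherwise. It has finite support. Let $\psi_i$ and $J_q^{(i)}$ be its cumulant function and volume measure.

The region $\Rg=\{\theta:D(t,\theta)\le\varepsilon\}$ is a compact convex subset of the open set $\Theta$, so $\sup_{\theta\in\Rg}(1+|T|^2)(1+e^{\theta'T})$ is integrable. By dominated convergence, $\psi_i\to\psi$ uniformly on $\Rg$ together with two derivatives, and $J_q^{(i)}(\Rg)\to J_q(\Rg)$. In particular $\nabla^2\psi_i$ is positive definite for large $i$.

Choose $t_i\to t$ outside the null set of Step 2 for $T^{(i)}$. Put $\ell^{(i)}(\theta)=\theta't_i-\psi_i(\theta)$, and fix $0<\varepsilon'<\varepsilon$. On the boundary of $\Rg$ we have $\ell_t=\ell_t(\hat\theta)-\varepsilon$, so $\ell^{(i)}<\ell^{(i)}(\hat\theta)-\varepsilon'$ there for large $i$. By concavity, $\ell^{(i)}$ attains its maximum inside $\Rg$, which places $t_i$ in the interior of the convex support of $T^{(i)}$. Also by concavity, the set where $\ell^{(i)}$ is within $\varepsilon'$ of its maximum is contained in $\Rg$. Step 2 gives $J_q^{(i)}(\Rg)\ge c_q(\varepsilon')^{d/q}$. Now let $i\to\infty$ and then $\varepsilon'\uparrow\varepsilon$.

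\medskip
\noindent\underline{Step 4: boundary points.} Fix $\theta_0\in\Theta$, and let $\mu=\nabla\psi(\theta_0)$ and $t_s=(1-s)\mu+st$ for $0<s<1$. Then $t_s\in\intC$. Since $\psi^*$ is convex and lower semicontinuous, $\psi^*(t_s)\to\psi^*(t)$ as $s\uparrow1$. Since $\ell_t$ is affine in $t$ and $\ell_\mu(\theta)\le\ell_\mu(\theta_0)$,
\begin{equation}\label{bdry}
\ell_t(\theta)-\ell_t(\theta_0)\ \ge\ \frac{D(t_s,\theta_0)-\varepsilon'}{s}\qquad\text{whenever }D(t_s,\theta)\le\varepsilon'.
\end{equation}
The right side tends to $D(t,\theta_0)-\varepsilon'$. Let $\varepsilon'<\varepsilon$. For $s$ near one, the region $\{D(t_s,\cdot)\le\varepsilon'\}$ is therefore contained in $\{D(t,\cdot)\le\varepsilon\}$ if $\psi^*(t)<\infty$, and in $\{\ell_t\ge x\}$ if $\psi^*(t)=\infty$. Apply Step 3 to $t_s$ and let $\varepsilon'\uparrow\varepsilon$. Finally, \eqref{bic} follows by taking $\varepsilon=1/n$.

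\section{Proof of Lemma \ref{lemConj}}\label{appConj}
Up to a constant, $m_1=\int\exp\{(n+n_0)\ell_{\tilde t}(\theta)\}d\theta$, where $\tilde t=(nt+n_0t_0)/(n+n_0)$. This integral is finite for $\tilde t\in\intC$ \citep[Theorem 1]{DY}. It is convex in $\tilde t$, and hence continuous there. When $t$ ranges over a bounded subset of $\C$, $\tilde t$ stays in a compact subset of $\intC$, so $m_1$ is bounded. On the same set $m_0$ is bounded away from zero, because $\pi_0$ gives positive mass to some compact subset of $\Theta$. Thus $B_{10}$ is bounded there.

Conversely, let $\Theta_0=\{\theta_0\}$, and suppose that $\Lambda_{10}$ is bounded whenever $t$ is. Then $\Lambda_{10}\to\infty$ forces $|t|\to\infty$. On a small ball around $\theta_0$, $\psi$ is bounded and the density of $\pi_1$ is bounded below. So $B_{10}$ is at least a positive constant times the integral of $e^{n(\theta-\theta_0)'t}$ over that ball, which tends to infinity.

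\section{Proof of Theorem \ref{thmBF}}\label{appBF}
For every $t$ with $\psi^*(t)<\infty$,
\begin{equation}\label{aff}
\rho(\theta,\theta_0)^2=\exp\{\ell_t(\theta)+\ell_t(\theta_0)-2\ell_t(\bar\theta)\}\ \ge\ \exp\{-D(t,\theta)-D(t,\theta_0)\}.
\end{equation}
The following auxiliary result is also used in Appendix~\ref{appMult}.

\begin{lemma}\label{lemKey}
Let $0<k<n$ and $\theta_0\in\Theta$. Let $A\subset\Theta$ be measurable with $\sup_{\Theta\setminus A}L<e^{-1}\hat L$, where the supremum over the empty set is zero. Then
\[
\int_AL(\theta)\rho(\theta,\theta_0)^{2k}J_q(d\theta)\ \ge\ e^{-2}c_q\,n^{-d/q}\,L(\theta_0)\bigl\{\hat L/L(\theta_0)\bigr\}^{1-k/n}.
\]
\end{lemma}
\textit{Proof:} Suppose first that $\hat L<\infty$, and let $\Rg=\{\theta:D(t,\theta)\le1/n\}$. On $\Rg$ we have $L\ge e^{-1}\hat L$, so $\Rg\subset A$. By \eqref{aff}, also $\rho^{2k}\ge e^{-1}\{L(\theta_0)/\hat L\}^{k/n}$ on $\Rg$. Theorem~\ref{thmVol} gives $J_q(\Rg)\ge c_qn^{-d/q}$, and the product of these three bounds is the claim.

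If $\hat L=\infty$, take $t_s$ as in Step 4 of Appendix~\ref{appVol}. Let $\Rg_s=\{\theta:D(t_s,\theta)\le1/n\}$ and $D_s=D(t_s,\theta_0)$, so that $D_s\to\infty$. For $s$ near one, \eqref{bdry} gives $L\ge L(\theta_0)e^{nD_s-1}$ on $\Rg_s$, and in particular $\Rg_s\subset A$. Applying \eqref{aff} at $t_s$ gives $\rho^{2k}\ge e^{-kD_s-1}$ on $\Rg_s$. The integral is thus at least $e^{-2}c_qn^{-d/q}L(\theta_0)e^{(n-k)D_s}$, which tends to infinity. \hfill$\Box$

\medskip
To prove Theorem~\ref{thmBF}, take $A=\Theta$. For $\theta_0\in\Theta_0$ we have $\hat L/L(\theta_0)\ge\Lambda_{10}$ and $Z_k(\theta_0)\le Z$. Hence
\[
\int L(\theta)\,\pi(d\theta\mid\theta_0)\ \ge\ \frac{c_q}{e^2Z}\,n^{-d/q}\,\Lambda_{10}^{1-k/n}\,L(\theta_0).
\]
Integrating with respect to $\pi_0$ gives \eqref{main}.

\section{Proof of Theorem \ref{thmProper}}\label{appProper}
Put $b=-2\log\rho$, so that $\Delta^2\le b$. Along a line $\theta(s)=\theta_0+su$, with $\phi(s)=\psi(\theta(s))$,
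\begin{equation}\label{tent}
b(\theta(s_1),\theta(s_2))=\int_{s_1}^{s_2}\min(s-s_1,\,s_2-s)\,\phi''(s)\,ds .
\end{equation}
So the value of $b$ on a segment is at least the sum of its values on disjoint subsegments. Consequently, for any $\delta>0$, a segment with $b\le x$ can be cut into at most $x/\delta^2+1$ pieces, each with $b\le\delta^2$.

\medskip
\noindent\underline{(a) implies (b).} We may assume $r\le1$. Let $V$ be the supremum in (a), and let $\delta=r/4$. Taking $t=\nabla\psi(\theta_0)$ in \eqref{aff} gives $\Delta(\theta,\theta_0)^2\le D(t,\theta)$. By Theorem~\ref{thmVol}, every Hellinger ball of radius $\delta/2$ therefore has volume at least $v=c_q(\delta/2)^{2d/q}$.

Choose a maximal set of points of $\Theta$ at mutual Hellinger distances greater than $\delta$, and call it the net. Every point of $\Theta$ is within $\delta$ of the net. The balls of radius $\delta/2$ around net points are disjoint. If a net point is within $3\delta$ of a given point, its ball lies in the ball of radius $r$ around that point. So there are at most $N=V/v$ such net points.

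Suppose that $b(\theta,\theta_0)\le x$. Cut the segment from $\theta_0$ to $\theta$ into $m=\lfloor x/\delta^2\rfloor+1$ pieces with $b\le\delta^2$, allowing pieces of length zero. Replace the end of each piece by a net point within $\delta$ of it. The first of these net points is within $2\delta$ of $\theta_0$, and each later one is within $3\delta$ of its predecessor. There are thus at most $N^m$ possibilities for the last one, and it is within $\delta$ of $\theta$. Hence $J_q\{\theta:b(\theta,\theta_0)\le x\}\le VN^{x/\delta^2+1}$. It follows that
\begin{equation}\label{layer}
Z_k(\theta_0)=\int_0^\infty ke^{-kx}\,J_q\{\theta:b(\theta,\theta_0)\le x\}\,dx
\end{equation}
is bounded in $\theta_0$ for every $k>\delta^{-2}\log N$.

\medskip
\noindent\underline{(b) implies (c).} For $t\in\intC$, inequality \eqref{aff} with $\theta_0=\hat\theta$ gives $\int e^{-kD(t,\theta)}J_q(d\theta)\le Z_k(\hat\theta)$. For a boundary point with $\psi^*(t)<\infty$, apply this to $t_s$ and use Fatou's lemma.

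\medskip
\noindent\underline{(c) implies (a).} Fix $\theta_0$. By the centerpoint theorem \citep{Rado}, there is a point $t$ such that, under $\theta_0$, $T$ falls in each closed halfspace containing $t$ with probability at least $1/(d+1)$. Let $\Delta(\theta,\theta_0)\le r=1/(2d+2)$. The total variation distance is at most $\Delta$, so each such halfspace has probability at least $r$ under $\theta$. For every $\tilde\theta\in\Theta$, Markov's inequality gives
\[
r\le P_\theta\{(\tilde\theta-\theta)'(T-t)\ge0\}\le E_\theta e^{(\tilde\theta-\theta)'(T-t)}=e^{\ell_t(\theta)-\ell_t(\tilde\theta)}.
\]
So $\psi^*(t)<\infty$, and $e^{-D(t,\theta)}\ge r$ on the whole ball. The volume of the ball is therefore at most $r^{-k}\int e^{-kD(t,\theta)}J_q(d\theta)$.

\section{Proof of Lemma \ref{lemEx}}\label{appEx}
\noindent\underline{Part (i).} Let $\kappa>0$ bound the absolute skewness. Along a line $\theta_0+su$ with $u'I(\theta_0)u=1$, we have $|\phi'''|\le\kappa(\phi'')^{3/2}$, and hence $\phi''(s)\ge(1+\kappa s/2)^{-2}$ for $s\ge0$. By \eqref{tent}, $b(\theta_0+su,\theta_0)\ge1/(9\kappa^2)$ when $s\ge1/\kappa$. So a Hellinger ball around $\theta_0$, of a radius depending only on $\kappa$, lies in the ellipsoid $(\theta-\theta_0)'I(\theta_0)(\theta-\theta_0)\le\kappa^{-2}$.

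The function $\kappa^2\psi/4$ is self-concordant, which implies $I(\theta)\le4I(\theta_0)$ on this ellipsoid \citep[Theorem 2.1.1]{NN}. Its $J_2$ volume is therefore at most $\sqrt{d!}\,(2/\kappa)^d$ times the volume of the unit ball. This proves condition (a).

In the normal family, $u'T$ is a quadratic polynomial in Gaussian variables, and hypercontractivity gives $\kappa=8$ \citep[Chapter 5]{Janson}. If $T$ has a log-concave density, then $u'T$ is log-concave under every $\theta$, and $\kappa=2$ \citep{BE}. A bound on the skewness is inherited by affine subfamilies.

\medskip
\noindent\underline{Part (ii).} First let $d=1$, so that $j_1(\theta)=E_\theta|T-E_\theta T|$. Suppose that $\theta_1<\theta_2$ and $b(\theta_1,\theta_2)\le1/16$. Let $W$ be $T$ minus a median of $T$ under $\theta_1$. For $\theta\in[\theta_1,\theta_2]$, the total variation distance from $\theta_1$ is at most $1/4$, so $|E_\theta\operatorname{sgn}W|\le3/4$. Therefore
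\[
\frac{d}{d\theta}E_\theta\operatorname{sgn}W=E_\theta|W|-E_\theta W\,E_\theta\operatorname{sgn}W\ \ge\ \tfrac14E_\theta|W|\ \ge\ \tfrac18j_1(\theta).
\]
Integrating gives $J_1[\theta_1,\theta_2]\le16$. Cutting segments on each side of $\theta_0$ as in Appendix~\ref{appProper}, we get $J_1\{\theta:b(\theta,\theta_0)\le x\}\le32(16x+1)$. By \eqref{layer}, $Z_k\le z_k=32(1+16/k)$ in every regular one-parameter family.

Now let $y_1,\dots,y_N$ be independent responses with natural parameters $\eta_i=\mathbf x_i'\theta+o_i$, treated as one observation. Let $e_i(\eta_i)=E|y_i-Ey_i|$. The score is $\sum_i\mathbf x_i(y_i-Ey_i)$, so multilinearity gives
\[
j_1(\theta)\le d!\sum_{|S|=d}|\det\mathbf X_S|\prod_{i\in S}e_i(\eta_i),
\]
where $\mathbf X_S$ consists of the rows of the design matrix indexed by $S$. The affinity is the product of the $N$ individual affinities, each of which is at most one. In each nonzero term, drop the affinities with $i\notin S$ and change variables to $(\eta_i)_{i\in S}$. This yields $Z_k\le d!\binom Ndz_k^d$.

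\medskip
\noindent\underline{Part (iii).} Let $\alpha$ be the shape and $\lambda$ the rate, so that $T=(\log y,y)$. The symbols $\asymp$ and $\lesssim$ hide constants depending only on $k$. The variance $\tau(\alpha)$ of $\log y$ is the trigamma function, which satisfies $\alpha\tau(\alpha)-1\asymp1/\alpha$. Hence $j_2\asymp\alpha^{-1/2}/\lambda$. Also
\[
j_1\le2\,\tau(\alpha)^{1/2}\,E|y-Ey|\le4\alpha\,\tau(\alpha)^{1/2}/\lambda\lesssim(1+\alpha)^{1/2}/\lambda .
\]
Together with $j_1\le j_2$, this gives $j_1\lesssim(1+\alpha)^{-1/2}/\lambda$. With $\bar\alpha=(\alpha+\alpha_0)/2$, a beta integral gives
\[
\int_0^\infty\rho^{2k}\,\frac{d\lambda}\lambda=\left\{\frac{4^{\bar\alpha}\,\Gamma(\bar\alpha)^2}{\Gamma(\alpha)\Gamma(\alpha_0)}\right\}^{k}\frac{\Gamma(k\alpha)\Gamma(k\alpha_0)}{\Gamma(2k\bar\alpha)}
\asymp g(\bar\alpha)^{2k-1}\{g(\alpha)g(\alpha_0)\}^{1-k},
\]
where we used $\Gamma(x)\asymp(x/e)^xg(x)$ with $g(x)=(1+x)^{1/2}/x$. So for $q=1$,
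\[
Z_k\lesssim\int_0^\infty g(\bar\alpha)^{2k-1}g(\alpha)^{-k}g(\alpha_0)^{1-k}\,\frac{d\alpha}\alpha .
\]
Now $g(\bar\alpha)\asymp g(\max(\alpha,\alpha_0))$, and $x^{1/2}g(x)$ is decreasing. For $k>1$, the factor multiplying $d\alpha/\alpha$ is therefore $\lesssim(\alpha/\alpha_0)^{k/2}$ when $\alpha\le\alpha_0$, and $\lesssim(\alpha_0/\alpha)^{(k-1)/2}$ when $\alpha>\alpha_0$. Hence $Z_k$ is bounded. For $q=2$ and any $k$, the range $\alpha_0\le\alpha\le2\alpha_0$ alone contributes an amount of order $\alpha_0^{-1/2}$ as $\alpha_0\to0$, so $Z_k$ is unbounded.

\section{Proof of Theorem \ref{thmIntr}}\label{appIntr}
Let $k_0<k$ be an exponent for which Theorem~\ref{thmProper}(b) holds, and let $t^*$ be the mean of $T$ over $y^*$. Apply Theorem~\ref{thmBF} with sample size $k$, exponent $k_0$ and a simple null hypothesis $\theta$. Since $E_\theta B_{10}=1$, the expectation $E_\theta\exp\{(k-k_0)D(t^*,\theta)\}$ is bounded uniformly in $\theta$. So $\psi^*(t^*)<\infty$ almost surely, and $E_\theta D(t^*,\theta)\le C_1$ for some constant $C_1$ and all $\theta$.

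By the proof that (b) implies (c), $\int e^{-kD(t^*,\theta)}J_q(d\theta)\le C_2$ for a constant $C_2$. The posterior is therefore almost surely proper, and $\pi^J(\theta\mid y^*)\ge C_2^{-1}e^{-kD(t^*,\theta)}j_q(\theta)$. Change the sampling distribution of $y^*$ from $\theta_0$ to $\bar\theta$, and use the equality in \eqref{aff} followed by Jensen's inequality:
\[
E_{\theta_0}e^{-kD(t^*,\theta)}=\rho(\theta,\theta_0)^{2k}\,E_{\bar\theta}\,e^{-kD(t^*,\bar\theta)}\ \ge\ e^{-kC_1}\rho(\theta,\theta_0)^{2k}.
\]
This proves the lower bound on $\pi^I$, with $Z=C_2e^{kC_1}$. Inequality \eqref{main} then follows from Lemma~\ref{lemKey}, as in Appendix~\ref{appBF}.

\section{Proof of Theorem \ref{thmRegret}}\label{appRegret}
Integrating \eqref{bic} over all samples gives the finite-sample bound. For the limit, let $\mathcal J(d\theta)=|I(\theta)|^{1/2}d\theta$. For an open set $A\subset\Theta$ with $\mathcal J(A)<\infty$, define
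\[
r_n(t)=\Bigl(\frac n{2\pi}\Bigr)^{d/2}\int_Ae^{-nD(t,\theta)}\,\mathcal J(d\theta).
\]
Then $(2\pi/n)^{d/2}\hat L=r_n(t)^{-1}\int_AL\,d\mathcal J$, where both sides are infinite if $\psi^*(t)=\infty$. By Tonelli's theorem,
\begin{equation}\label{tonelli}
\Bigl(\frac{2\pi}n\Bigr)^{d/2}S_n=\int_AE_\theta\bigl\{r_n(t)^{-1}\bigr\}\,\mathcal J(d\theta).
\end{equation}
Laplace's method gives $r_n(t)\to1$ uniformly on compact subsets of $\nabla\psi(A)$. Indeed, outside a small ball around $\hat\theta$, $D$ is bounded away from zero by convexity, and $\mathcal J(A)$ is finite. By the law of large numbers, $r_n(t)\to1$ in probability under each $\theta\in A$.

Fatou's lemma shows that the lower limit of \eqref{tonelli} is at least $\mathcal J(A)$. Letting $A$ increase to $\Theta$ settles the case $\mathcal J(\Theta)=\infty$.

If $\mathcal J(\Theta)<\infty$, take $A=\Theta$. The finite-sample bound shows that $\psi^*(t)<\infty$ almost surely. By \eqref{bic}, $r_n(t)^{-1}$ is then bounded by a constant depending only on $d$. Dominated convergence in \eqref{tonelli} gives the limit $\mathcal J(\Theta)$.

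\section{Proofs of Lemma \ref{lemOne} and Theorem \ref{thmMult}}\label{appMult}
\noindent\underline{Lemma \ref{lemOne}.} The normalizing constant of $Q_1(\cdot\mid\theta_0)$ is at most $Z$. If $\Lambda_{10}>e$, then $\hat L=\sup_{\Theta_1}L$, and Lemma~\ref{lemKey} applies with $A=\Theta_1$. Integrating with respect to $\pi_0$ gives \eqref{main}. For the second statement, the series satisfies $\pi_0\ge\frac12\pi_0Q_1Q_0=\frac12\pi_1Q_0$. The same argument then applies with the hypotheses interchanged.

\medskip
\noindent\underline{Theorem \ref{thmMult}.} If $A_j$ is a point and $\Theta_i\subset A_j$, then $B_{ji}=\Lambda_{ji}=1$. Otherwise, for $\theta_0\in A_j$, let $Q_j(\cdot\mid\theta_0)$ be the affinity prior of the family $A_j$, truncated to $\Theta_j$ and renormalized.

Define a Markov chain on pairs $(i,\theta)$ with $\theta\in\Theta_i$. Initially $i$ is uniform on $\{1,\dots,M\}$, and $\theta$ is drawn from any proper prior on $\Theta_i$. At each step, choose $j$ uniformly. If $\Theta_i\subset A_j$ and $A_j$ is not a point, move to $(j,\tilde\theta)$ with $\tilde\theta\sim Q_j(\cdot\mid\theta)$. Otherwise stay in place.

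Stop the chain after $m$ steps with probability $2^{-m-1}$, $m\ge0$. Let $\Pi_j$ be the part of the law of the final state that lies on hypothesis $j$. Its total mass is between $1/(2M)$ and $1$. Let $\pi_j$ be its normalization. The law $\Pi$ of the final state equals half the initial law plus half the image of $\Pi$ under one step. So for every permitted move from $i$ to $j$,
\[
\pi_j\ \ge\ \Pi_j\ \ge\ \frac1{2M}\,\Pi_iQ_j\ \ge\ \frac1{4M^2}\,\pi_iQ_j .
\]
Apply Lemma~\ref{lemKey} in the family $A_j$ with $A=\Theta_j$, and integrate with respect to $\pi_i$. This gives $m_j\ge c\,\Lambda_{ji}^{1-k/n}m_i$, with $c>0$ independent of the data.

\end{document}
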